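\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\V{\mathrm{V}}
\def\W{\mathrm{W}}
\def\e{\mathrm{e}}
\def\im{\mathrm{i}}
\def\Real{\mathop\mathrm{Re}\nolimits}
\def\Imag{\mathop\mathrm{Im}\nolimits}

\numberwithin{equation}{section}

\begin{document}

\title{The cone of roots of Steiner polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n$, which complex numbers are roots of
relative Steiner polynomials of convex bodies. The smallest possible argument
of a root is attained by truncated binomial polynomials and, up to scaling,
only by them. This proves a conjecture of Henk, Hern\'andez Cifre and
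Saor\'in. We show that this argument is $2\tau/\sqrt n+O(n^{-3/2})$ for an
explicit constant $\tau=2.577\dots$, and that the same constant is optimal
when the gauge body is the Euclidean ball.
\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the family of non-empty compact convex subsets of $\R^n$,
$\K^n_0$ for those with interior points, $B_n$ for the Euclidean unit ball and
$\V$ for the volume. The {\em relative Steiner polynomial} of $K,E\in\K^n$ is
the polynomial
\[
f(K,E,s)=\sum_{i=0}^n\binom ni\W_i(K;E)\,s^i,\qquad s\in\C,
\]
which agrees with $\V(K+sE)$ for $s\ge0$. For $E=B_n$ it is called the {\em
classical} Steiner polynomial. We always assume $\dim(K+E)=n$, since otherwise
it vanishes identically. Arguments of complex numbers are taken in
$(-\pi,\pi]$.

We call non-negative numbers $w_0,\dots,w_n$ a {\em log-concave sequence} if
the indices with $w_i>0$ form a non-empty interval and
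$w_i^2\ge w_{i-1}w_{i+1}$ for $0<i<n$. By the Aleksandrov-Fenchel inequality
the {\em relative quermassintegrals} $\W_i(K;E)$ form such a sequence
\cite[ss.~5.1, 6.3]{Sch}. Conversely, every log-concave sequence is the
sequence of relative quermassintegrals of two convex bodies (\cite{She},
\cite[Lemma 2.1]{HHS}). In particular, the {\em truncated binomial
polynomials}
\[
P^n_{j,k}(s)=\sum_{i=j}^k\binom ni s^i,\qquad 0\le j<k\le n,
\]
are Steiner polynomials.

Following a problem of Teissier \cite{Te}, Sangwine-Yager \cite{SY}
conjectured, among other things, that no root of $f(K,E,s)$ has positive real
part. Henk and Hern\'andez Cifre \cite[Theorem 1.2]{HHC} disproved this with a
body in $\R^{15}$ and $E=B_{15}$, and they indicated an example in $\R^{12}$;
see \cite{Kat} for other examples in high dimensions. In \cite{HHC2} they
showed that the roots of all $n$-dimensional Steiner polynomials in the closed
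upper half-plane form a convex cone $\mathcal R(n)$, computed $\mathcal R(3)$,
and confirmed the conjectured sign for $n\le9$. Together with Saor\'in
\cite{HHS} they computed $\mathcal R(4)$ and found roots with positive real
part for all $n\ge10$. They also proved that the cones are closed, increase
strictly with $n$, and exhaust the upper half-plane minus the positive real
axis. For the remaining dimensions they proposed the following description.

\begin{conjecture}[{\cite[Conjecture 1.1]{HHS}}]\label{conj}
If $n\ge5$, then every non-real boundary point of $\mathcal R(n)$ is a
positive multiple of a root of some $P^n_{j,k}(s)$ with $0<j<k<n$.
\end{conjecture}

Let $\theta_n$ be the smallest positive argument of a non-zero root of the
finitely many polynomials $P^n_{j,k}$. In Section 3 we prove the conjecture
and identify all extremal polynomials.

\begin{theorem}\label{t:cone}
Let $n\ge3$.
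\begin{enumerate}
\item[{\rm i)}] A number $\gamma\in\C\setminus\{0\}$ is a root of $f(K,E,s)$
for some $K,E\in\K^n$ if and only if $|\arg\gamma|\ge\theta_n$.
\item[{\rm ii)}] If $f(K,E,s)$ has a root of argument $\theta_n$, then
$f(K,E,s)=A\,P^n_{j,k}(\lambda s)$ for some $j<k$ and $A,\lambda>0$.
\item[{\rm iii)}] If $n\ge5$ and $P^n_{j,k}$ has a root of argument
$\theta_n$, then $0<j<k<n$ and $|k-j+1-3\pi/\theta_n|<1$.
\end{enumerate}
\end{theorem}

Thus the angles computed numerically for $n\le20$ in \cite[Table 1]{HHS} are
those of the cones $\mathcal R(n)$. Moreover, for $n\ge5$ a pair $K,E$ as in
ii) gives equality in exactly $n-3$ of the inequalities
$\W_i^2\ge\W_{i-1}\W_{i+1}$, as predicted in \cite{HHS}. It was shown there
that at least one equality holds.

It is known from \cite{HHS} that $\theta_n\to0$. In Section 4 we find the
exact rate. Let $\tau=2.577\dots$ be the unique positive solution of
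\begin{equation}\label{e:tau}
\int_0^{3\pi/2}\e^{-t^2/(2\tau^2)}\cos t\,dt=0.
\end{equation}

\begin{theorem}\label{t:asym}
As $n\to\infty$,
\[
\theta_n=\frac{2\tau}{\sqrt n}+O\bigl(n^{-3/2}\bigr).
\]
If $n$ is large enough and $P^n_{j,k}$ has a root of argument $\theta_n$, then
$|j+k-n|\le1$.
\end{theorem}

So, for large $n$ and up to the symmetry $(j,k)\mapsto(n-k,n-j)$, at most three
polynomials have to be compared in order to find $\theta_n$.

The extremal pairs of Theorem \ref{t:cone} consist, for $n\ge5$, of two lower
dimensional bodies. Nevertheless, we show in Section 5 that hardly anything is
lost if $E$ has to be the ball, which is the setting of
\cite[Theorem 1.2]{HHC}.

\begin{theorem}\label{t:ball}
There is a constant $C$ such that for every sufficiently large $n$ there exists
$K\in\K^n_0$ for which $f(K,B_n,s)$ has a root $\gamma\neq0$ with
\[
0<\arg\gamma\le\frac{2\tau}{\sqrt n}+\frac Cn.
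\]
\end{theorem}

By Theorems \ref{t:cone} and \ref{t:asym} the constant $2\tau$ cannot be
lowered. We do not decide whether a classical Steiner polynomial can have a
root with positive real part for $n=10$ or $n=11$.

All three theorems rest on a criterion for zero-free sectors, which we prove
in Section 2 for arbitrary positive weights in place of $\binom ni$.

\section{Bounds for the arguments of the roots}

In this section $c_0,\dots,c_n$ are arbitrary positive numbers, and $i$ runs
through $\{0,\dots,n\}$. We group the terms of a polynomial into blocks on
which a cosine has constant sign, and ask whether a block can outweigh its two
neighbours. For single terms in place of blocks this is the idea behind the
real-rootedness criterion of Hutchinson \cite{Hut} and Kurtz \cite{Kur}. We
combine it with the familiar comparison of a concave function with a chord.

Given $\theta\in(0,\pi)$, put $L=\pi/\theta>1$. For $x\in\R$, an integer $l$
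and $r>0$ let
\[
\Lambda_l(x)=\{i:|i-x-lL|<L/2\},\qquad
m(x,r)=\sum_{i\in\Lambda_0(x)}c_ir^i\cos\bigl(\theta(i-x)\bigr).
\]
The function $m$ is continuous in $(x,r,\theta)$, and it is positive exactly
when $-L/2<x<n+L/2$. For these $x$ we define
\[
Q(x,r)=\frac{m(x-L,r)+m(x+L,r)}{m(x,r)}.
\]
Both terms of the numerator are positive exactly when $x$ belongs to the
(possibly empty) interval $J=(L/2,n-L/2)$. We set
\[
\rho(x)=\inf_{r>0}Q(x,r)\ \text{ for }x\in J,\qquad
\rho(x)=0\ \text{ for }x\notin J,
\]
and $\Phi(\theta)=\sup_x\rho(x)$. Finally, let $\chi(t)=\cos t$ for
$|t|\le3\pi/2$ and $\chi(t)=0$ otherwise, and let
\[
S(x,r)=\sum_ic_ir^i\chi\bigl(\theta(i-x)\bigr)=m(x,r)-m(x-L,r)-m(x+L,r).
\]
For $x\in J$ we have $\rho(x)\ge1$ if and only if $S(x,r)\le0$ for all $r>0$.

\begin{lemma}\label{l:basic}
For $x\in J$ the function $Q(x,\cdot)$ has exactly one critical point $r(x)$.
It is the point of minimum and depends continuously on $x$. The function
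$\Phi$ is continuous on $(0,\pi)$ and vanishes for $\theta\le\pi/n$, and the
supremum defining it is attained.
\end{lemma}

\begin{proof}
For $x\in J$ we have $Q(x,r)\to\infty$ as $r\to0$ or $r\to\infty$, locally
uniformly in $(x,\theta)$. Let $r_0$ be a critical point and $t=Q(x,r_0)$. The
polynomial $m(x-L,r)-t\,m(x,r)+m(x+L,r)$ has a multiple root at $r_0$, and its
coefficients change sign twice. By Descartes' rule it has no other positive
root, so $Q(x,r)>t$ for $r\ne r_0$. This gives uniqueness. It also follows
that $r(x)$ and $\rho(x)$ are continuous in $(x,\theta)$ as long as $x\in J$.

At a boundary point of the region $\{(x,\theta):x\in J\}$ one of the blocks
$\Lambda_{\pm1}(x)$ is empty, and so $\inf_rQ(x,r)=0$. An infimum of
continuous functions is upper semicontinuous, hence $\rho$ is continuous
there too. Since $\rho$ vanishes for $x\notin[0,n]$, and $J$ is empty for
$\theta\le\pi/n$, the claims about $\Phi$ follow.
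\end{proof}

The next lemma will allow us to discard all but three blocks.

\begin{lemma}\label{l:decay}
Let $\Phi(\theta)\le1$, $x\in J$ and $m_l=m(x+lL,r(x))$. If $l\ge1$ and
$m_l>0$, then $m_{l+1}<m_l$. If $l\le-1$ and $m_l>0$, then $m_{l-1}<m_l$.
\end{lemma}

\begin{proof}
By symmetry we only treat $l\ge1$. From $m_{-1}+m_1\le m_0$ we get $m_1<m_0$.
Assume inductively that $0<m_l<m_{l-1}$. We may suppose $m_{l+1}>0$. Then
$y=x+lL\in J$, and $r'=r(y)$ satisfies
\[
m(y-L,r')+m(y+L,r')\le m(y,r').
\]
The quotient of a block sum by the preceding one is increasing in $r$. As
$m(y,r)/m(y-L,r)$ is less than $1$ at $r(x)$ and greater than $1$ at $r'$, we
have $r(x)<r'$. Therefore $m_{l+1}/m_l\le m(y+L,r')/m(y,r')<1$.
\end{proof}

\begin{proposition}\label{p:free}
Let $\Phi(\theta)\le1$, let $w_0,\dots,w_n$ be log-concave, and suppose that
$\sum_ic_iw_is^i$ has a non-zero root of argument $\theta$. Then there are
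$x\in J$ with $\rho(x)=1$ and $A,\lambda>0$ such that
\[
w_i=A\lambda^i\ \text{ if }|i-x|<3L/2,\qquad w_i=0\ \text{ if }|i-x|>3L/2.
\]
In particular, there is no such root if $\Phi(\theta)<1$.
\end{proposition}

\begin{proof}
After multiplying $w$ by a geometric sequence we may assume that the root is
$\e^{\im\theta}$. Let $\{j,\dots,k\}$ be the support of $w$. Then $k>j$, and
even $k-j>L$, because otherwise $\sum_ic_iw_i\sin(\theta(i-j))>0$. Put
$x_0=j+L/2<x_1=k-L/2$, and let $\varphi:[j,k]\to\R$ be the piecewise linear
interpolation of $\log w_i$, which is concave. For $x\in[x_0,x_1]$ let
$\log\sigma(x)$ be the slope of the chord of $\varphi$ over $[x-L/2,x+L/2]$.

We choose a point $x\in J$ and an affine function $g$ of slope $\log r(x)$ as
follows. Observe that either $x_0\in J$, or $x_0=L/2$ and
$\partial_rQ(x_0,\cdot)>0$. Likewise, either $x_1\in J$ or
$\partial_rQ(x_1,\cdot)<0$.
\begin{enumerate}
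\item[a)] If $\partial_rQ(x_0,\sigma(x_0))\le0$, then $x_0\in J$ and
$r(x_0)\ge\sigma(x_0)$. We take $x=x_0$ and let $g$ agree with $\varphi$ at
$x+L/2$.
\item[b)] If not, but $\partial_rQ(x_1,\sigma(x_1))\ge0$, then $x_1\in J$ and
$r(x_1)\le\sigma(x_1)$. We take $x=x_1$ and let $g$ agree with $\varphi$ at
$x-L/2$.
\item[c)] Otherwise the continuous function $\partial_rQ(x,\sigma(x))$ vanishes
at some $x\in(x_0,x_1)\subseteq J$. Then $\sigma(x)=r(x)$, and we let $g$ be
the chord.
\end{enumerate}
Write $r=r(x)$, $\e^{g(t)}=Ar^t$ and $v_i=w_i/(Ar^i)$. In each case the
concavity of $\varphi$ gives
\[
v_i\ge1\ \text{ if }|i-x|<L/2,\qquad v_i\le1\ \text{ if }|i-x|>L/2.
\]
Since $v$ is log-concave and $\Lambda_0(x)\neq\emptyset$, the sequence $v$ is
non-increasing for $i>x+L/2$ and non-decreasing for $i<x-L/2$.

Let $m_l$ be as in Lemma \ref{l:decay} and
\[
M_l=\sum_{i\in\Lambda_l(x)}c_ir^iv_i\bigl|\cos\bigl(\theta(i-x)\bigr)\bigr|.
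\]
The real part of $\e^{-\im\theta x}\sum_ic_iw_i\e^{\im\theta i}=0$ reads
\begin{equation}\label{e:alt}
0=(M_0-M_1-M_{-1})+\sum_{l\ge1}(M_{2l}-M_{2l+1})
+\sum_{l\ge1}(M_{-2l}-M_{-2l-1}).
\end{equation}
We have $M_0\ge m_0$ and $M_{\pm1}\le m_{\pm1}$, so the first bracket is at
least $(1-\rho(x))m_0\ge0$. Now let $l\ge2$ and $M_{l+1}>0$. The minimum $v_*$
of $v$ on $\Lambda_l(x)$ is then positive, and Lemma \ref{l:decay} yields
\[
M_{l+1}\le v_*m_{l+1}<v_*m_l\le M_l.
\]
Hence, for all $l\ge2$, we have $M_l\ge M_{l+1}$, with equality only if
$M_l=0$. The same holds on the other side. Thus all brackets in \eqref{e:alt}
are non-negative, and so all of them vanish.

It follows that $\rho(x)=1$, that $v_i=1$ on $\Lambda_l(x)$ for $|l|\le1$, and
that $M_{\pm2}=0$. By monotonicity $v_i=0$ for $|i-x|>3L/2$. Finally, a) and b)
are ruled out by $M_{\pm1}=m_{\pm1}>0$. So $g$ is the chord, and $v_i=1$ holds
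also if $|i-x|=L/2$.
\end{proof}

Conversely, the borderline case does produce a root.

\begin{proposition}\label{p:root}
If $\Phi(\theta)=\rho(x)=1$, then no index $i$ satisfies $|i-x|=3L/2$, and
$r(x)\e^{\im\theta}$ is a root of $\sum_{|i-x|<3L/2}c_is^i$.
\end{proposition}

\begin{proof}
Let $r=r(x)$, so that $S(x,r)=0$. For $y\in J$ we have
\[
S\bigl(y,r(y)\bigr)\ge0\ge S\bigl(x,r(y)\bigr),
\]
because $\rho(y)\le1=\rho(x)$. Divide the difference by $y-x$ and let $y$ tend
to $x$ from either side. Since $r(y)\to r$, the one-sided derivatives satisfy
\[
\partial_x^+S(x,r)\ge0\ge\partial_x^-S(x,r).
\]
On the other hand, $\chi'$ jumps by $-1$ at both points $\pm3\pi/2$ and is
continuous elsewhere. Hence
\[
\partial_x^+S(x,r)-\partial_x^-S(x,r)=-\theta\sum_{|i-x|=3L/2}c_ir^i.
\]
So this sum is empty and $\partial_xS(x,r)=0$. Now $S(x,r)$ and
$\partial_xS(x,r)/\theta$ are the real and imaginary parts of
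$\sum_{|i-x|<3L/2}c_ir^i\e^{\im\theta(i-x)}$.
\end{proof}

\section{Roots of the Steiner polynomial and truncated binomial polynomials}

We now take $c_i=\binom ni$.

\begin{proof}[Proof of Theorem \ref{t:cone} i) and ii)]
For $n\ge3$ the polynomial $P^n_{0,2}$ has non-real roots. By Proposition
\ref{p:free} and Lemma \ref{l:basic} there is therefore a smallest
$\theta_*\in(0,\pi)$ with $\Phi(\theta_*)\ge1$, and $\Phi(\theta_*)=1$. By
Proposition \ref{p:free}, no Steiner polynomial has a non-zero root with
argument in $(0,\theta_*)$, and clearly none has a positive root. By
Proposition \ref{p:root}, some $P^n_{j,k}$ has a root $\gamma_0$ of argument
$\theta_*$. Hence
\begin{equation}\label{e:char}
\theta_n=\min\{\theta\in(0,\pi):\Phi(\theta)\ge1\}.
\end{equation}
This proves the necessity in i), and the two propositions together give ii).

For the sufficiency we argue as in \cite{HHC,HHC2}. Choose $K,E$ with
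$f(K,E,s)=P^n_{j,k}(s)$. For $\lambda>0$ and $\nu\ge0$ we have
\[
f(\lambda K+\nu E,E,s)=\lambda^nf\bigl(K,E,(s+\nu)/\lambda\bigr).
\]
The roots $\lambda\gamma_0-\nu$ fill the sector $\theta_n\le\arg\gamma<\pi$.
Their conjugates are roots as well, and $-\lambda$ is a root of
$f(\lambda B_n,B_n,s)$.
\end{proof}

We record what the two propositions say about a polynomial $P^n_{j,k}$ with a
root of argument $\theta=\theta_n$. There is $x\in J$ with $\rho(x)=1$ such
that
\begin{equation}\label{e:window}
\{j,\dots,k\}=\{i:|i-x|<3L/2\},\qquad
P^n_{j,k}\bigl(r(x)\e^{\im\theta}\bigr)=0,
\end{equation}
and neither of the points $x\pm3L/2$ belongs to $\{0,\dots,n\}$.

\begin{proof}[Proof of Theorem \ref{t:cone} iii)]
Once $0<j<k<n$ is known, \eqref{e:window} gives $k-j<3L<k-j+2$, which is the
last assertion. Since $P^n_{j,k}(s)=s^nP^n_{n-k,n-j}(1/s)$, it suffices to
exclude $j=0$. So suppose that $P^n_{0,k}$ has a root of argument
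$\theta=\theta_n$. This root is not real, whence $2\le k<n$.

First let $k\le(n+1)/2$. We have
\[
sP^n_{0,k}(s)=\sum_{i=1}^{k+1}\binom ni w_is^i,\qquad w_i=\frac i{n+1-i}.
\]
The inequality $w_i^2\ge w_{i-1}w_{i+1}$ is equivalent to $i\le n+1-i$. So it
holds for $2\le i\le k$, and it is strict for $i=2$. Thus $sP^n_{0,k}(s)$ is a
Steiner polynomial which contradicts ii).

Hence $n\le2k-2$ and $k\ge4$. By \eqref{e:window} we have $x<3L/2$ and
$k<x+3L/2<k+1$, and consequently
\begin{equation}\label{e:three}
k\theta<3\pi,\qquad \theta x<3\pi/2,\qquad 2x<k+1.
\end{equation}

Suppose that $k\ge6$, so that $\theta<\pi/2$. Let $\beta=\theta x/n\in(0,\theta)$
and choose $z=r\e^{\im\theta}$ with $\arg(1+z)=\beta$. Then $|1+z|\ge1$ and
$\e^{-\im\theta x}(1+z)^n=|1+z|^n$. Since $\rho(x)=1$,
\[
0\ge S(x,r)=\Real\bigl(\e^{-\im\theta x}P^n_{0,k}(z)\bigr)
\ge|1+z|^n-\sum_{i>k}\binom ni r^i.
\]
By the law of sines $r/|1+z|=\sin\beta/\sin\theta\le\theta x/(n\sin\theta)$.
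Put $t=3\pi/(k+1)$ and $\eta=t/\sin t$. We have
$\theta x/\sin\theta\le(k+1)\eta/2$: for $\theta\ge t$ this follows from the
second inequality in \eqref{e:three}, and for $\theta<t$ from the third. As
$\binom ni n^{-i}$ is non-decreasing in $n$, we arrive at
\begin{equation}\label{e:tail}
1\le\sum_{i>k}\binom ni\Bigl(\frac r{|1+z|}\Bigr)^i
\le\sum_{i>k}\binom{2k-2}{i}a^i,\qquad a=\frac{(k+1)\eta}{4(k-1)}.
\end{equation}
For $k=6$ we have $a<0.484$, and the last sum is
$120a^7+45a^8+10a^9+a^{10}<0.9$. For $k\ge7$ its first term equals
\[
\frac1{16}\cdot\frac{\binom{2k-2}{k+1}}{4^{k-1}}\cdot
\Bigl(\frac{k+1}{k-1}\Bigr)^{k+1}\cdot\eta^{k+1}
<\frac1{16}\cdot\frac18\cdot10\cdot7<0.55.
\]
Indeed, the second factor is largest for $k=8,9$, and the last two decrease
with $k$ (note that $t^{-1}\log(t/\sin t)$ increases with $t$). The ratio of
consecutive terms is at most $(k-3)a/(k+2)<\eta/4<1/3$. So the sum is less than
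$0.83$. In both cases \eqref{e:tail} is violated.

Five pairs $(n,k)$ remain. Computing the roots of these polynomials of degree
$4$ and $5$ gives the second row of the following table, rounded to $0.1$
degrees.
\[
\begin{array}{l|ccccc}
(n,k)&(5,4)&(6,4)&(6,5)&(7,5)&(8,5)\\\hline
\text{smallest argument for }P^n_{0,k}&126.0&116.7&120.0&109.7&104.3\\
\text{upper bound for }\theta&120&112.7&108&108&98.5
\end{array}
\]
The bound $108$ comes from \eqref{e:three}. The other bounds come from
$P^5_{1,4}$, $P^6_{1,5}$ and $P^8_{2,6}$, which have roots on the unit circle
with real parts $-1/2$, $(\sqrt{33}-15)/24$ and $(\sqrt2-2)/4$, respectively.
Each column is a contradiction.
\end{proof}

\section{The cone of roots in high dimensions}

For $a\ge0$ let $I(a)=\int_\R\e^{-at^2}\chi(t)\,dt$. Since
$(\pi^2/4-t^2)\chi(t)\ge0$, the function $\e^{a\pi^2/4}I(a)$ has positive
derivative. It is negative at $0$ and positive for large $a$. So $I$ has a
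unique zero $a_0$, and $I'(a_0)>0$. This shows that \eqref{e:tau} has the unique
solution $\tau=(2a_0)^{-1/2}$.

The function $\e^{-at^2}\chi(t)$ is continuous with compact support, and its
derivative has bounded variation. By the Euler-Maclaurin formula,
\begin{equation}\label{e:riemann}
\theta\sum_{i\in\mathbb Z}\e^{-a\theta^2(i-x)^2}\chi\bigl(\theta(i-x)\bigr)
=I(a)+O(\theta^2)
\end{equation}
uniformly in $x\in\R$ and $0\le a\le2a_0$. We also use the following form of
Stirling's formula, valid for $|i-n/2|=O(\sqrt n)$:
\begin{equation}\label{e:stirling}
\binom ni=2^n\sqrt{\frac2{\pi n}}\;\e^{-2(i-n/2)^2/n}\bigl(1+O(1/n)\bigr).
\end{equation}

Handelman \cite{Han} studied which lower bound on the quotients
$b_i^2/(b_{i-1}b_{i+1})$ keeps the roots of $\sum b_is^i$ out of the sector
$|\arg s|\le\theta$, for $\theta\ge\pi/2$. We need such a result for small
angles.

\begin{lemma}\label{l:gauss}
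There are $C_0,\vartheta>0$ with the following property. If
$0<\theta\le\vartheta$, $\kappa\ge(\theta/\tau)^2(1+C_0\theta^2)$ and the
sequence $b_i\e^{\kappa i^2/2}$, $0\le i\le n$, is log-concave, then
$\sum_ib_is^i$ has no non-zero root of argument $\theta$.
\end{lemma}

\begin{proof}
We may assume $\kappa=(\theta/\tau)^2(1+C_0\theta^2)$, and we apply Section 2
with $c_i=\e^{-\kappa i^2/2}$. For $x\in J$,
\[
\e^{-\kappa x^2/2}S(x,\e^{\kappa x})
=\sum_{i=0}^n\e^{-\kappa(i-x)^2/2}\chi\bigl(\theta(i-x)\bigr).
\]
Extending the sum to $\mathbb Z$ adds only non-positive terms, because
$(x-L/2,x+L/2)\subseteq(0,n)$. By \eqref{e:riemann}, $\theta$ times the sum is
at least $I(a_0+C_0a_0\theta^2)-O(\theta^2)$. This is positive if we choose
$C_0$ large and then $\vartheta$ small. Hence $\Phi(\theta)<1$, and
Proposition \ref{p:free} applies.
\end{proof}

The limit of the extremal polynomials is described by
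\[
F(u,\varepsilon)=\int_{-h}^h
\exp\Bigl(-\frac{t^2}{2(1-4\varepsilon^2)}+ut\Bigr)dt,
\qquad h=\frac{3\pi}{2\tau},
\]
which is holomorphic for $u\in\C$ and $|\varepsilon|<1/2$. We have
$F(\im\tau,0)=I(a_0)/\tau=0$. Integration by parts and direct differentiation
give, respectively,
\begin{equation}\label{e:F}
\partial_uF(\im\tau,0)=2\im\,\e^{-h^2/2},\qquad
\partial_\varepsilon^2F(\im\tau,0)=4I'(a_0)/\tau^3>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:asym}]
We return to $c_i=\binom ni$ and start with the upper bound. Let
$\theta=2\tau n^{-1/2}(1+C/n)$. By \eqref{e:riemann} and \eqref{e:stirling},
$S(n/2,1)$ is a positive multiple of
\[
I\bigl(a_0(1+C/n)^{-2}\bigr)+O(1/n).
\]
This is negative if $C$, and then $n$, are large. The symmetry of the binomial
coefficients and the sign pattern of $\chi$ give, for all $b\in\R$,
\[
\begin{split}
\e^{-bn/2}S(n/2,\e^b)
&=\sum_i\binom ni\cosh\bigl(b(i-n/2)\bigr)\chi\bigl(\theta(i-n/2)\bigr)\\
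&\le\cosh(bL/2)\,S(n/2,1)<0.
\end{split}
\]
Thus $\rho(n/2)\ge1$, and $\theta_n\le\theta$ by \eqref{e:char}.

For the lower bound observe that
\begin{equation}\label{e:ratio}
\frac{\binom ni^2}{\binom n{i-1}\binom n{i+1}}=1+\frac{n+1}{i(n-i)}
\ge\Bigl(1+\frac2n\Bigr)^2.
\end{equation}
So Lemma \ref{l:gauss}, applied to an extremal polynomial, shows that
$2\log(1+2/n)<(\theta_n/\tau)^2(1+C_0\theta_n^2)$ for large $n$. Since
$\theta_n^2=O(1/n)$, the asymptotic formula follows.

For each large $n$ let now $P^n_{j,k}$ have a root of argument $\theta_n$. Let
$x$ be as in \eqref{e:window} and $\delta=(j+k-n)/2$. By Theorem \ref{t:cone}
iii) and \eqref{e:window}, $k-j=h\sqrt n+O(1)$ and $x=n/2+\delta+O(1)$. We have
to show that $|\delta|<1$.

First, $\delta/n\to0$. Otherwise there is $\eta\in(0,1)$ such that, for
infinitely many $n$, the quotients in \eqref{e:ratio} are at least
$1+4/((1-\eta)n)$ for all $j<i<k$. Lemma \ref{l:gauss} then gives
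$\theta_n\ge(2\tau+o(1))/\sqrt{(1-\eta)n}$ for these $n$, a contradiction.

Next we move the interval $[j,k]$ while keeping its length. Let
$U(t)=\log\Gamma(n/2+1+t)+\log\Gamma(n/2+1-t)$, so that
$\binom ni=n!\,\e^{-U(i-n/2)}$, and put
\[
F_n(u,\varepsilon)=\frac2{\sqrt n}\sum_y
\exp\Bigl(-U(\varepsilon n+y)+U(\varepsilon n)+U'(\varepsilon n)y
+\frac{2uy}{\sqrt n}\Bigr).
\]
Here $y$ runs from $-(k-j)/2$ to $(k-j)/2$ in steps of $1$. If $k'-j'=k-j$ and
$\varepsilon n=(j'+k'-n)/2$, then $F_n(u,\varepsilon)=0$ if and only if
$\exp(U'(\varepsilon n)+2u/\sqrt n)$ is a root of $P^n_{j',k'}$. Since
$(\log\Gamma)''(z)\sim1/z$ in the right half-plane, we have
$nU''(\varepsilon n+y)\to4/(1-4\varepsilon^2)$. Hence $F_n\to F$ locally
uniformly for complex $u$ and complex $|\varepsilon|<1/2$.

By \eqref{e:F} there are a disc $D$ centred at $\im\tau$ and $\varepsilon_0>0$
such that, for $|\varepsilon|<\varepsilon_0$ and large $n$, the function
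$F_n(\cdot,\varepsilon)$ has exactly one zero $u_n(\varepsilon)$ in $D$. The
functions $u_n$ are holomorphic. They converge locally uniformly, with their
derivatives, to the corresponding zero $u(\varepsilon)$ of $F$. As $F$ is even
in $\varepsilon$, \eqref{e:F} yields
\[
\Imag u''(0)=-\Imag\frac{\partial_\varepsilon^2F(\im\tau,0)}
{\partial_uF(\im\tau,0)}>0.
\]
For real $\varepsilon$ we have
$F_n(-\bar u,-\varepsilon)=\overline{F_n(u,\varepsilon)}$. So, after decreasing
$\varepsilon_0$, the function $\Imag u_n$ is even and strictly convex on
$(-\varepsilon_0,\varepsilon_0)$ for all large $n$.

It remains to check that the root in \eqref{e:window} corresponds to a point
of $D$. For fixed $v\in\R$, the quotient
$Q\bigl(x,\exp(U'(\delta)+2v/\sqrt n)\bigr)$, taken for $\theta=\theta_n$,
converges to
\[
\frac{\int_{h/3}^h\e^{-t^2/2}\cosh(vt)\,|\cos\tau t|\,dt}
{\int_0^{h/3}\e^{-t^2/2}\cosh(vt)\cos\tau t\,dt}.
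\]
This equals $1$ for $v=0$. It exceeds $1$ for $v\ne0$, as is seen by comparing
$\cosh(vt)$ with $\cosh(vh/3)$. Since $Q(x,\cdot)$ has only one critical point,
$r(x)=\exp(U'(\delta)+2v_n/\sqrt n)$ with $v_n\to0$. Thus
$v_n+\im\theta_n\sqrt n/2$ is a zero of $F_n(\cdot,\delta/n)$ which tends to
$\im\tau$, and therefore
\[
\theta_n=\frac2{\sqrt n}\Imag u_n(\delta/n)
\]
for large $n$. If $|\delta|\ge1$, then moving $[j,k]$ one step towards the
centre decreases $|\delta|$. This gives a truncated binomial polynomial with a
root of positive argument less than $\theta_n$, which is impossible.
\end{proof}

\section{The classical Steiner polynomial}

In the proof of \cite[Theorem 1.2]{HHC} the highest coefficients of
$f(K,B_n,s)$ are made negligible by stretching $K$ in some directions. We use
the same device. In addition we cut off the tip of the body, which suppresses
the lowest coefficients.

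\begin{proof}[Proof of Theorem \ref{t:ball}]
Let $n$ be large, $N=\lfloor(n+h\sqrt n)/2\rfloor$ and $d=n-N$. Define
$q\in(0,1)$ by $(d+1)q/(1-q)=h\sqrt n$, and let $g(x)=\min\{q,1-|x|\}$ for
$x\in B_d$. In $\R^d\times\R^N$ we consider the convex bodies
\[
K=\bigl\{(x,y):x\in B_d,\ |y|\le g(x)\bigr\},\qquad E=\{0\}\times B_N.
\]
Then $f(K,E,s)=\V(B_N)\int_{B_d}(g(x)+s)^N\,dx$.

Let $Y$ be a negative binomial random variable with
$\mathbb P(Y=l)=\binom{l+d}dq^l(1-q)^{d+1}$ for $l\ge0$. It has mean $h\sqrt n$
and variance $h\sqrt n/(1-q)=O(\sqrt n)$. Its tail is an incomplete beta
integral, so for integers $p\ge1$
\[
\frac1{\V(B_d)}\int_{B_d}g(x)^p\,dx=\int_0^qp\,t^{p-1}(1-t)^d\,dt
=\frac{\mathbb P(Y\ge p)}{\binom{p+d}d}.
\]
The two outer expressions also agree for $p=0$. Since
$\binom Ni/\binom{n-i}d=\binom ni/\binom nd$, the polynomial $f(K,E,s)$ is a
positive multiple of
\[
\sum_{i=0}^N\binom ni\,\mathbb P(Y\ge N-i)\,s^i.
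\]
Put $t_i=(2i-n)/\sqrt n$ and $Z=(2(N-Y)-n)/\sqrt n$. Then $\e^{2u/\sqrt n}$ is a
root of $f(K,E,s)$ whenever $u$ is a zero of
\[
G_n(u)=\mathbb E\Bigl[\sqrt{2\pi}\,2^{-n}
\sum_{Z\le t_i\le t_N}\binom ni\e^{ut_i}\Bigr].
\]

We estimate $G_n$ uniformly on the disc $|u-\im\tau|\le1$. By the choice of $N$
and $q$,
\begin{equation}\label{e:Z}
t_N=h+O(n^{-1/2}),\quad \mathbb E(Z+h)=O(n^{-1/2}),\quad
\mathbb E(Z+h)^2=O(n^{-1/2}).
\end{equation}
The expression in square brackets is bounded, because
\[
2^{-n}\sum_i\binom ni\e^{|t_i|}\le2\cosh^n(1/\sqrt n)\le2\sqrt\e.
\]
If $|Z+h|\le1$, then by \eqref{e:stirling} it equals $\Psi(Z)+O(n^{-1/2})$,
where
\[
\Psi(z)=\int_z^h\e^{-t^2/2+ut}\,dt.
\]
The event $|Z+h|>1$ has probability $O(n^{-1/2})$ by \eqref{e:Z}. Moreover,
$\Psi$ and its first two derivatives are bounded on $\R$. So Taylor's formula
at $-h$ and \eqref{e:Z} give
\[
G_n(u)=\mathbb E\,\Psi(Z)+O(n^{-1/2})=F(u,0)+O(n^{-1/2}).
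\]
By \eqref{e:F}, $\im\tau$ is a simple zero of $F(\cdot,0)$. Hence, by Rouch\'e's
theorem, $G_n$ has a zero at distance $O(n^{-1/2})$ from $\im\tau$. Thus
$f(K,E,s)$ has a non-zero root of argument $2\tau/\sqrt n+O(1/n)$.

Finally, let $T_\lambda(x,y)=(\lambda x,y)$. As $\lambda\to\infty$ the
ellipsoids $T_\lambda^{-1}B_n$ converge to $E$, and by the continuity of mixed
volumes
\[
\lambda^{-d}f(T_\lambda K,B_n,s)=f(K,T_\lambda^{-1}B_n,s)\longrightarrow
f(K,E,s)
\]
coefficientwise. By Hurwitz's theorem, for large $\lambda$ the classical
Steiner polynomial of $T_\lambda K\in\K^n_0$ has a root whose argument is
within $1/n$ of the one just found.
\end{proof}

\end{document}
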